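\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\bf Local well-posedness and non-existence for the incompressible inhomogeneous Euler equations with infinite energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how fast the data must decay for the inhomogeneous incompressible Euler equations in $\R^d$ to be locally solvable when the variation of the density is not small. Let $p<\infty$. All regular data with $u_0\in L^p$ and $\nabla\rho_0\in L^q$ generate a Lipschitz solution if and only if $\frac2p+\frac1q\ge\frac1d$. In particular, Danchin's local theory in $B^s_{p,r}$, known for $p\le4$, holds up to $p=3d$ and no further. Beyond the threshold we construct smooth data for which there is no Lipschitz solution on any time interval, whatever the pressure. For bounded data this happens with arbitrarily small density variations. The existence proof rests on estimates for the pressure equation in a space with the same degree as $L^d$, and the counterexample on the dual form of their failure above that degree.
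\end{abstract}

\section{Introduction and the main results}

We consider the Cauchy problem for the incompressible inhomogeneous Euler equations in $\R^d$, $d\ge2$:
\begin{equation}\label{E}
\left\{\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\nabla\Pi=0,\\
&\dv u=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $\Pi$. We always assume
\begin{equation}\label{bounds}
0<\underline\rho\le\rho_0\le\overline\rho<\infty,\qquad \dv u_0=0,
\end{equation}
with no relation between $\underline\rho$ and $\overline\rho$. In terms of $a=1/\rho$, the pressure solves
\begin{equation}\label{press}
\dv(a\nabla\Pi)=-\dv(u\cdot\nabla u).
\end{equation}

When the density is constant, local solvability requires no decay at infinity. It holds in $B^s_{k,r}$ for every $1<k\le\infty$, provided that
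\begin{equation}\label{C}
s>1+\frac dk,\ \ 1\le r\le\infty,\qquad\text{or}\qquad s=1+\frac dk,\ \ r=1;
\end{equation}
see \cite{Chemin,PP} and \cite[Chapter 7]{BCD}.

When the density is not constant, the local theory goes back to \cite{Marsden,BV}. In the whole space, the reference results for large density variations are those of Danchin \cite{D} for $k<\infty$ and of Danchin and Fanelli \cite{DF} for $k=\infty$. We shall use them in the following form.

\begin{theorem}[\cite{D,DF}]\label{known}
Let $2\le k\le\infty$ and assume \eqref{bounds} and \eqref{C}. If $\nabla\rho_0\in B^{s-1}_{k,r}$ and $u_0\in B^s_{k,r}\cap L^2$, then \eqref{E} has a unique maximal solution on some interval $[0,T^*)$ such that, for all $T<T^*$,
\[
\nabla\rho\in L^\infty_T(B^{s-1}_{k,r}),\quad u\in L^\infty_T(B^s_{k,r}\cap L^2),\quad \nabla\Pi\in L^1_T(B^s_{k,r})\cap L^\infty_T(L^2).
\]
If $T^*<\infty$, then $\int_0^{T^*}\|(u,\nabla\Pi)\|_{B^s_{k,r}}\,dt=\infty$.
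\end{theorem}

In \cite{D} the assumption $u_0\in L^2$ is removed when $k\le4$, and also when $k<\infty$ and the density is close to a constant. In \cite{DF} it is replaced by $u_0\in W^{1,4}$. For large density variations, each of these conditions serves to put $u\cdot\nabla u$ in $L^2$, where \eqref{press} is solved by the Lax--Milgram theorem. More recent work deals with continuation criteria and lifespans \cite{BLS,F,Pan} and with forced blow-up \cite{CLM}. To our knowledge it has remained open whether the restrictions on the decay can be dropped, as they can for constant density. We show that they can be relaxed but not dropped, and we find the exact threshold.

Our starting point is an idea of Zhai and Yin \cite{ZY}, who met a similar obstruction for the viscous system. They replaced the $L^2$ estimate for
\begin{equation}\label{ell}
\dv(a\nabla P)=\dv F
\end{equation}
by an estimate in other spaces with the same degree of homogeneity, still without smallness of the variation of $a$. They then used it as the low-order input for the estimate of the pressure. We follow this plan, but move from the degree of $L^2$ to that of $L^d$. Let $\M$ be the Morrey space with norm
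\[
\|f\|_\M^2=\sup_{x\in\R^d,\,R>0}R^{2-d}\int_{B(x,R)}|f|^2 .
\]
With constants that depend on $a$ only through its upper and lower bounds, we have
\[
\|\nabla P\|_\M\le C\|F\|_\M,\qquad \|\nabla P\|_{L^p}\le C\big(\|F\|_{L^p}+\|\nabla\rho\|_{L^p}\|F\|_\M\big)\quad(2\le p<\infty).
\]
Applied directly to \eqref{press}, these bounds do not reach the threshold. We first compare the solution with the solution $(v,\pi)$ of the \emph{constant density} Euler equations with initial velocity $u_0$ (Proposition \ref{hom}), and write $\Pi=\rho\pi+P$. The source term for $P$ is then $\pi\nabla\log\rho$, which is quadratic in the velocity and linear in $\nabla\rho$. It belongs to $L^d$ under condition \eqref{thr} below.

Our first result is the following.

\begin{theorem}\label{main1}
Let $2\le p<\infty$ and $2\le q\le\infty$ satisfy
\begin{equation}\label{thr}
\frac2p+\frac1q\ge\frac1d .
\end{equation}
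Let either $k=\infty$ or $k=p=q$. Assume \eqref{bounds}, \eqref{C} and
\[
\|\nabla\rho_0\|_{B^{s-1}_{k,r}\cap L^q}+\|u_0\|_{B^s_{k,r}\cap L^p}\le N_0 .
\]
There is $T>0$, depending only on $N_0,\underline\rho,\overline\rho$, the dimension and the exponents, such that \eqref{E} has a solution on $[0,T]$ with $\underline\rho\le\rho\le\overline\rho$,
\[
\nabla\rho\in L^\infty_T(B^{s-1}_{k,r}\cap L^q),\qquad u,\ \nabla\Pi\in L^\infty_T(B^s_{k,r}),
\]
and
\begin{equation}\label{norm}
u-v,\ \ \nabla\Pi-\rho\nabla\pi\ \in L^\infty_T(\M).
\end{equation}
It is the only solution satisfying \eqref{norm} for which $u$, $\nabla u$ and $\nabla\Pi$ are bounded.
\end{theorem}

\begin{remark}
The case $k=p=q$ is the setting of \cite{D}, with the range $p\le4$ extended to $p\le3d$. The case $k=q=\infty$ is the setting of \cite{DF}, with $u_0\in W^{1,4}$ replaced by $u_0\in L^{2d}$.
\end{remark}

\begin{remark}
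Condition \eqref{norm} normalizes the pressure at infinity. The homogeneous equation $\dv(a\nabla H)=0$ can have solutions whose gradient decays more slowly than $1/|x|$ (Lemma \ref{cone}), and \eqref{norm} excludes them. The proof shows that the solution selected in this way is the limit of the finite energy solutions of Theorem \ref{known}. This holds for every approximation of $u_0$ that converges in $L^p$ and is bounded in $B^s_{k,r}$.
\end{remark}

Our second result shows that \eqref{thr} is necessary. We call $(\rho,u)$ a \emph{Lipschitz solution} on $[0,T]$ if $u\in L^\infty_T(W^{1,\infty})$ is divergence free, $\rho$ is the transport of $\rho_0$ by the flow of $u$, and for almost every $t\in(0,T)$,
\begin{equation}\label{weak}
\rho u(t)-\rho_0u_0+\dv\int_0^t\rho u\otimes u\,dt'\quad\text{is a gradient.}
\end{equation}
Nothing is assumed about the pressure or about the decay of $u$.

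\begin{theorem}\label{main2}
Let $p,q\in[1,\infty]$ satisfy $\frac2p+\frac1q<\frac1d$. There are smooth data satisfying \eqref{bounds} and
\[
\nabla^ju_0\in L^p\cap L^\infty,\qquad \nabla^{j+1}\rho_0\in L^q\cap L^\infty\qquad\text{for all } j\ge0,
\]
for which \eqref{E} has no Lipschitz solution on any interval $[0,T]$. Any finite number of these norms can be taken arbitrarily small.

Moreover, for each $\varepsilon_0>0$ one can arrange that $\|\rho_0-1\|_{L^\infty}\le\varepsilon_0$, provided that $\frac2p+\frac1q$ is small enough in terms of $\varepsilon_0$ and $d$. This includes $p=q=\infty$.
\end{theorem}

\begin{remark}
Thus, for $2\le p\le\infty$, local existence in $B^s_{p,r}$ for all data with $\nabla\rho_0\in B^{s-1}_{p,r}$ holds exactly when $p\le3d$. In H\"older spaces, the constant density theory does not survive an arbitrarily small smooth perturbation of the density. The two theorems leave out the case $p=\infty$, $q\le d$, which we do not treat.
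\end{remark}

\begin{remark}
Several ingredients are classical. The bound in $\M$ is the usual Morrey form of the De Giorgi--Nash theorem \cite{Gia}. We pass from it to $L^p$ by a refined Sobolev inequality in the style of \cite{GMO}, proved by Hedberg's method \cite{H}. The high frequency estimates follow \cite{D,DF}. Homogeneous coefficients with singular solutions go back to Meyers \cite{Me} and to Piccinini and Spagnolo \cite{PS}.
\end{remark}

Section 2 collects product laws and transport estimates. Section 3 contains the elliptic estimates and the examples that limit them. Section 4 gives the high frequency estimate for the pressure and constructs $(v,\pi)$. Theorem \ref{main1} is proved in Section 5 and Theorem \ref{main2} in Section 6.

\medskip
\noindent{\bf Notations.} We write $L^m_T(X)$ for $L^m(0,T;X)$, and $\|(f,g)\|_X=\|f\|_X+\|g\|_X$. The projector onto gradients is $\QQ=\nabla\Delta^{-1}\dv$, and $\PP=\mathrm{Id}-\QQ$. The flow of $u$ is $Y_t$. We often use the identity $\dv(f\cdot\nabla g)=\dv(g\cdot\nabla f)$, valid for divergence free Lipschitz fields.

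\section{Preliminaries}

Let $(\Delta_j)_{j\ge-1}$ and $(\dot\Delta_j)_{j\in\mathbb Z}$ be the inhomogeneous and homogeneous dyadic blocks of \cite{BCD}, so that $\|f\|_{B^\sigma_{k,r}}=\|(2^{j\sigma}\|\Delta_jf\|_{L^k})_{j}\|_{\ell^r}$. In Sections 2, 4 and 5 we fix $(s,k,r)$ satisfying \eqref{C}, with $k\ge2$, and abbreviate $B^\sigma=B^\sigma_{k,r}$. Then $B^{s-1}\hookrightarrow L^\infty$ and $B^s\hookrightarrow W^{1,\infty}$.

The following consequences of Bony's decomposition are standard; see \cite[Chapter 2]{BCD} and \cite{D,DF}.

\begin{lemma}\label{prod}
We have
\begin{align*}
\|fg\|_{B^\sigma}&\le C\big(\|f\|_{L^\infty}+\|\nabla f\|_{B^{s-1}}\big)\|g\|_{B^\sigma}\qquad(\sigma=s-1\text{ or }s),\\
\|fg\|_{B^{s-1}}&\le C\|f\|_{B^{s-1}}\|g\|_{B^{s-1/2}},\\
\|\dv(u\cdot\nabla u)\|_{B^{s-1}}&\le C\|u\|_{B^s}^2\qquad\text{if }\dv u=0 .
\end{align*}
If $\underline\rho\le\rho\le\overline\rho$, then $\|(\nabla a,\nabla\log\rho)\|_{B^{s-1}}\le C\|\nabla\rho\|_{B^{s-1}}$.
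\end{lemma}

By H\"older's inequality, $L^2\cap L^\infty\hookrightarrow L^d\hookrightarrow\M$. Also $\|fg\|_\M\le\|f\|_{L^\infty}\|g\|_\M$.

\begin{lemma}\label{transport}
Let $\dv u=0$ and $\partial_tf+u\cdot\nabla f=g$. Set $\mathcal V(t)=C\int_0^t\|u\|_{B^s}\,dt'$. Then, for $X=B^s$, $L^m$ or $\M$,
\[
\|f(t)\|_X\le e^{\mathcal V(t)}\Big(\|f(0)\|_X+\int_0^t\|g\|_X\,dt'\Big).
\]
If $g=0$, then $\|\nabla f(t)\|_{L^m}\le e^{\mathcal V(t)}\|\nabla f(0)\|_{L^m}$ and
\[
\|\nabla f(t)\|_{B^{s-1}}\le Ce^{\mathcal V(t)}\big(\|f(0)\|_{L^\infty}+\|\nabla f(0)\|_{B^{s-1}}\big).
\]
In the estimates in $L^m$ and $\M$, one may replace $\|u\|_{B^s}$ by $\|\nabla u\|_{L^\infty}$.
\end{lemma}

\begin{proof}
For the Besov estimates see \cite[Section 3.2]{BCD} and \cite{D,DF}. The others follow by integrating along the flow. Indeed, the flow between two times in $[0,t]$ preserves volume, and it and its inverse have Lipschitz constant at most $\exp\int_0^t\|\nabla u\|_{L^\infty}dt'$. In particular it maps a ball into a ball whose radius is larger by at most this factor.
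\end{proof}

\section{Elliptic estimates with variable coefficients}

\subsection{Estimates at the degree of $L^d$}

\begin{proposition}\label{elliptic}
Let $\underline\rho\le\rho\le\overline\rho$ and $a=1/\rho$. Let $F,\nabla P\in\M$ satisfy \eqref{ell}. Then
\begin{equation}\label{eM}
\|\nabla P\|_\M\le C\|F\|_\M .
\end{equation}
If in addition $\rho$ is Lipschitz and $F,\nabla P,\nabla\rho\in L^p$ for some $2\le p<\infty$, then
\begin{equation}\label{eLp}
\|\nabla P\|_{L^p}\le C\big(\|F\|_{L^p}+\|\nabla\rho\|_{L^p}\|F\|_\M\big).
\end{equation}
The constants depend only on $d,\underline\rho,\overline\rho$ and $p$.
\end{proposition}

\begin{proof}
The De Giorgi--Nash theorem \cite[Theorem 8.22]{GT}, with the inequalities of Caccioppoli and Poincar\'e, gives $\nu>0$ and $C$, depending only on $d,\underline\rho,\overline\rho$, with the following property. If $\Lambda\ge2$ and $\dv(a\nabla H)=0$ in $B(x,\Lambda R)$, then
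\[
\int_{B(x,R)}|\nabla H|^2\le C\Lambda^{-(d-2+2\nu)}\int_{B(x,\Lambda R)}|\nabla H|^2 .
\]
Take for $H$ the solution that equals $P$ on the boundary of $B=B(x,\Lambda R)$. The energy estimate gives $\|\nabla(P-H)\|_{L^2(B)}\le C\|F\|_{L^2(B)}$ and $\|\nabla H\|_{L^2(B)}\le C\|\nabla P\|_{L^2(B)}$. Hence
\[
R^{2-d}\int_{B(x,R)}|\nabla P|^2\le C\Lambda^{-2\nu}\|\nabla P\|_\M^2+C\Lambda^{d-2}\|F\|_\M^2 .
\]
Taking the supremum and choosing $\Lambda$ large proves \eqref{eM}.

For $p=2$, \eqref{eLp} follows from the energy estimate. Let $p>2$ and $G=\nabla P-\rho F$. Since $\dv(aG)=0$, we have
\[
\dv G=\nabla\log\rho\cdot G,\qquad \PP G=-\PP(\rho F),\qquad \|G\|_\M\le C\|F\|_\M .
\]
The operators $\dot\Delta_j\QQ$ and $2^j\dot\Delta_j\nabla\Delta^{-1}$ have kernels of the form $2^{jd}h(2^j\cdot)$ with $h$ in the Schwartz class. The mean of $|G|$ on a ball of radius $R$ is at most $C\|G\|_\M/R$. Therefore, if $\mathbf M$ denotes the Hardy--Littlewood maximal operator,
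\[
|\dot\Delta_j\QQ G|\le C\min\big\{2^j\|G\|_\M,\ 2^{-j}\mathbf M(\dv G)\big\}.
\]
Summing over $j$ gives $|\QQ G|^2\le C\|G\|_\M\,\mathbf M(\dv G)$ almost everywhere. As $p/2>1$, it follows that
\[
\|\QQ G\|_{L^p}^2\le C\|F\|_\M\|\nabla\rho\|_{L^p}\|G\|_{L^p}.
\]
Since $\|G\|_{L^p}\le C\|F\|_{L^p}+\|\QQ G\|_{L^p}$, Young's inequality yields \eqref{eLp}.
\end{proof}

\subsection{Conical coefficients}

Call a function $a_*$ \emph{admissible} if it is smooth and positive on $\R^d\setminus\{0\}$, homogeneous of degree $0$, non-constant, and invariant under permutations and sign changes of the coordinates. On the half sphere $\{\theta\in\mathbb S^{d-1}:\theta_1>0\}$, let $\lambda>0$ be the first Dirichlet eigenvalue of $-a_*^{-1}\dv_{\mathbb S}(a_*\nabla_{\mathbb S}\,\cdot\,)$ and let $g>0$ be its eigenfunction. The odd extension of $g$ is a smooth eigenfunction on the whole sphere. Define $\alpha>0$ and $\beta$ by
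\[
\alpha(\alpha+d-2)=\lambda,\qquad \beta=d-2+\alpha .
\]

\begin{lemma}\label{cone}
The functions $|x|^\alpha g(x/|x|)$ and
\[
\psi(x)=|x|^{-\beta}g(x/|x|)
\]
solve $\dv(a_*\nabla\,\cdot\,)=0$ away from the origin. For every admissible $a_*$ we have $\alpha<1$. There are admissible functions with $\alpha$ arbitrarily small.
\end{lemma}

\begin{proof}
The first statement is separation of variables.

By symmetry, $\int_{\mathbb S^{d-1}} a_*\theta_1^2=\frac1d\int_{\mathbb S^{d-1}} a_*$. Since $|\nabla_{\mathbb S}\theta_1|^2=1-\theta_1^2$, the Rayleigh quotient of $\theta_1$ equals $d-1$. Thus $\lambda\le d-1$. In case of equality $\theta_1$ would be an eigenfunction, so that $\dv(a_*\nabla x_1)=\partial_1a_*=0$. By symmetry $a_*$ would then be constant. Hence $\lambda<d-1$, that is, $\alpha<1$.

Finally take $a_*=\kappa+\sigma$, where $\sigma\ge0$ is a fixed non-zero symmetric function supported in small caps around the points $\pm e_i$. Choose a test function equal to $1$ on the cap around $e_1$, and to $0$ on the other caps and near the equator. Its Rayleigh quotient is at most $C\kappa$, which tends to $0$ with $\kappa$.
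\end{proof}

Fix a smooth radial function $0\le\eta\le1$ with $\eta=0$ for $|x|\le\frac12$ and $\eta=1$ for $|x|\ge1$. Set
\[
a_\infty(y)=1+(a_*(y)-1)\big(1-\eta(y/2)\big).
\]
Then $a_\infty=a_*$ for $|y|\le1$ and $a_\infty=1$ for $|y|\ge2$. The next lemma says that this coefficient turns every non-zero uniform field into an unbounded one.

\begin{lemma}\label{sensor}
Let $\Phi$ be a Lipschitz solution of $\dv(a_\infty\nabla\Phi)=0$ in $\R^d$, and suppose that $\nabla\Phi\to U\in\R^d$ at infinity. Then $U=0$.
\end{lemma}

\begin{proof}
Otherwise we may assume by symmetry that $U_1>0$. Write $y=(y_1,y')$. The function
\[
\Phi^o(y)=\Phi(y_1,y')-\Phi(-y_1,y')=\int_{-y_1}^{y_1}\partial_1\Phi(\tau,y')\,d\tau
\]
is a solution, vanishes for $y_1=0$, and is positive when $y_1>0$ and $|y|$ is large. By the weak and strong maximum principles, it is positive in the whole half space $y_1>0$. Therefore
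\[
h(\tau)=\int_{\mathbb S^{d-1}}a_*(\theta)g(\theta)\Phi^o(\tau\theta)\,d\theta>0\qquad(\tau>0).
\]
For $0<\tau<1$ the equation gives $\tau^2h''+(d-1)\tau h'=\lambda h$, so that $h=c_1\tau^\alpha+c_2\tau^{-\beta}$. But $|h|\le C\tau$ because $\Phi$ is Lipschitz. Since $\alpha<1$, this forces $c_1=c_2=0$, a contradiction.
\end{proof}

\section{Estimates for the pressure}

We first reduce the estimate of $\nabla\Pi$ to a bound of low order. Put $[f]=\|f\|_{L^k}$ if $k<\infty$, and $[f]=\sup_x\|f\|_{L^2(B(x,1))}$ if $k=\infty$. In both cases $\|\Delta_jf\|_{L^k}\le C_j[f]$ for each $j\ge-1$.

\begin{proposition}\label{high}
There is a continuous non-decreasing function $\Theta$ with the following property. If $\underline\rho\le\rho\le\overline\rho$, $\dv u=0$, $\nabla\Pi\in B^s$ solves \eqref{press}, and
\[
\|u\|_{B^s}+\|\nabla\rho\|_{B^{s-1}}+[\nabla\Pi]\le Z,
\]
then $\|(\nabla\Pi,a\nabla\Pi)\|_{B^s}\le\Theta(Z)$.
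\end{proposition}

\begin{proof}
Equation \eqref{press} reads $\Delta\Pi=\nabla\log\rho\cdot\nabla\Pi-\rho\dv(u\cdot\nabla u)$. By Bernstein's inequality and Lemma \ref{prod},
\[
\|\nabla\Pi\|_{B^s}\le C[\nabla\Pi]+C\|\Delta\Pi\|_{B^{s-1}}\le C(1+Z)^3+CZ\|\nabla\Pi\|_{B^{s-1/2}} .
\]
Splitting into low and high frequencies gives $\|\nabla\Pi\|_{B^{s-1/2}}\le\epsilon\|\nabla\Pi\|_{B^s}+C_\epsilon[\nabla\Pi]$ for every $\epsilon>0$. We take $\epsilon=1/(2C(1+Z))$ and absorb the first term. The bound for $a\nabla\Pi$ then follows from Lemma \ref{prod}.
\end{proof}

Next we construct the reference flow. Let $p,q,k$ be as in Theorem \ref{main1}, and define
\[
\tilde p=\max\{p,2d\},\qquad \frac1{\tilde q}=\frac1d-\frac2{\tilde p}.
\]
Condition \eqref{thr} gives $\tilde q\ge q$.

\begin{proposition}\label{hom}
Let $\dv u_0=0$ and $\|u_0\|_{B^s\cap L^p}\le N_0$. There is $T_0=T_0(N_0)>0$ such that the system
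\[
\partial_tv+v\cdot\nabla v+\nabla\pi=0,\quad \dv v=0,\quad \pi=(-\Delta)^{-1}\dv\dv(v\otimes v),\quad v(0)=u_0
\]
has a unique solution $v\in L^\infty_{T_0}(B^s\cap L^p)$. On $[0,T_0]$,
\begin{equation}\label{vb}
\|(v,\nabla\pi)\|_{B^s\cap L^p}+\|\pi\|_{L^{\tilde p/2}\cap L^\infty}\le C(N_0).
\end{equation}
On this set of data, the map $u_0\mapsto v$ is Lipschitz from $L^p$ to $L^\infty_{T_0}(L^p)$. If $u_0\in L^2$, then $v,\pi,\nabla\pi\in L^\infty_{T_0}(L^2)$.
\end{proposition}

\begin{proof}
Suppose first that $u_0\in L^2$, and apply Theorem \ref{known} with $\rho\equiv1$. Since $\nabla\pi=-\QQ(v\cdot\nabla v)$, we have
\[
[\nabla\pi]\le C\|\nabla\pi\|_{L^p}\le C\|\nabla v\|_{L^\infty}\|v\|_{L^p}.
\]
Proposition \ref{high} and Lemma \ref{transport} now bound $v$ and $\nabla\pi$ in $B^s\cap L^p$ on a time interval depending only on $N_0$. The Calder\'on--Zygmund inequality gives $\|\pi\|_{L^{\tilde p/2}}\le C\|v\|_{L^{\tilde p}}^2$, and in the same way $\pi\in L^2$. As $\nabla\pi$ is bounded, so is $\pi$.

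The difference of two solutions satisfies
\[
\partial_t\delta v+v^1\cdot\nabla\delta v=-\delta v\cdot\nabla v^2+\QQ\big(\delta v\cdot\nabla(v^1+v^2)\big).
\]
Gronwall's lemma in $L^p$ gives uniqueness and Lipschitz dependence.

For general data, let
\begin{equation}\label{approx}
u_0^n=\PP\big((1-\eta(\cdot/n))u_0\big)\in L^2 .
\end{equation}
These fields converge to $u_0$ in $L^p$. They are bounded by $CN_0$ in $B^s\cap L^p$, because the cut-offs have uniformly bounded derivatives and $\|\Delta_{-1}\PP f\|_{L^k}\le C\|f\|_{L^p}$. The corresponding solutions form a Cauchy sequence in $L^\infty_{T_0}(L^p)$, and the limit has the required properties.
\end{proof}

\section{Local well-posedness: proof of Theorem \ref{main1}}

In this section constants may depend on $N_0$, $\underline\rho$ and $\overline\rho$.

\medskip
\noindent{\bf Step 1.} Finite energy approximations.

Let $u_0^n\in L^2$ be divergence free, bounded by $CN_0$ in $B^s\cap L^p$, and convergent to $u_0$ in $L^p$; for instance take \eqref{approx}. Theorem \ref{known} provides solutions $(\rho^n,u^n,\nabla\Pi^n)$ on $[0,T_n^*)$ with data $(\rho_0,u_0^n)$. Proposition \ref{hom} provides $(v^n,\pi^n)$ on a common interval $[0,T_0]$.

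\medskip
\noindent{\bf Step 2.} Bounds independent of $n$.

We drop the index $n$ and work with $t<\min\{T^*,T_0\}$. Set
\[
w=u-v,\qquad P=\Pi-\rho\pi .
\]
Then $a\nabla\Pi=\nabla\pi+\pi\nabla\log\rho+a\nabla P$, and therefore
\begin{equation}\label{w}
\partial_tw+u\cdot\nabla w=-w\cdot\nabla v-\pi\nabla\log\rho-a\nabla P,\qquad w(0)=0 .
\end{equation}
Taking the divergence shows that $P$ solves \eqref{ell} with
\[
F=-w\cdot\nabla(u+v)-\pi\nabla\log\rho .
\]
For almost every $t$, the fields $w$, $F$ and $\nabla P$ lie in $L^2\cap L^\infty$, hence in $\M\cap L^p$. The quantity
\[
Z(t)=\|u\|_{B^s}+\|\nabla\rho\|_{B^{s-1}\cap L^q}+\|w\|_\M
\]
is locally bounded in time.

By \eqref{vb} and the definition of $\tilde p$ and $\tilde q$,
\begin{equation}\label{source}
\|\pi\nabla\log\rho\|_\M\le C\|\pi\nabla\rho\|_{L^d}\le C\|\pi\|_{L^{\tilde p/2}}\|\nabla\rho\|_{L^{\tilde q}}\le CZ .
\end{equation}
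This is the only place where \eqref{thr} is used. With \eqref{eM} we obtain
\begin{equation}\label{PM}
\|(F,\nabla P)\|_\M\le C(1+Z)^2 .
\end{equation}
If $k=p=q$, then also $\|F\|_{L^p}\le C(1+Z)^2$, and \eqref{eLp} gives $\|\nabla P\|_{L^p}\le C(1+Z)^3$. Since
\begin{equation}\label{split}
\nabla\Pi=\rho\nabla\pi+\pi\nabla\rho+\nabla P,
\end{equation}
we have $[\nabla\Pi]\le C(1+Z)^3$ for both choices of $k$. By Proposition \ref{high},
\begin{equation}\label{Pi}
\|(\nabla\Pi,a\nabla\Pi)\|_{B^s}\le\Theta\big(C(1+Z)^3\big).
\end{equation}

We now apply Lemma \ref{transport} to the equations for $\rho$ and $u$, and to \eqref{w}. By \eqref{source}, \eqref{PM} and \eqref{Pi}, there is a continuous non-decreasing function $\Theta_1$, independent of $n$, such that
\[
Z(t)\le C\exp\Big(C\int_0^tZ\,dt'\Big)\Big(1+\int_0^t\Theta_1(Z)\,dt'\Big).
\]
The right-hand side is continuous in $t$ and equals $C$ at $t=0$. Hence $Z\le2C$ on $[0,\min\{T,T^*\})$ for some $T\in(0,T_0]$ independent of $n$. By \eqref{Pi} and the last statement of Theorem \ref{known}, $T^*>T$.

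\medskip
\noindent{\bf Step 3.} Passage to the limit.

By Step 2 and the equations, $\rho^n$ and $u^n$ are bounded in $W^{1,\infty}((0,T)\times\R^d)$. Along a subsequence they converge locally uniformly, and $\nabla\Pi^n$ converges weakly-$*$ in $L^\infty$. The limit solves \eqref{E}. Proposition \ref{hom} gives $(v^n,\nabla\pi^n)\to(v,\nabla\pi)$ in distributions, with uniform bounds in $L^\infty$. All the bounds of Step 2 pass to the limit by lower semicontinuity. In particular \eqref{norm} follows from \eqref{source}, \eqref{PM} and \eqref{split}.

\medskip
\noindent{\bf Step 4.} Uniqueness.

Consider two solutions $(\rho^i,u^i,\nabla\Pi^i)$ in the class of the theorem, and let $\delta$ denote the first minus the second. The densities are Lipschitz, and $\delta u\in L^\infty_T(\M)$ by \eqref{norm}. From $\partial_t\delta\rho+u^1\cdot\nabla\delta\rho=-\delta u\cdot\nabla\rho^2$ we get
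\[
\|(\delta\rho,\delta a)(t)\|_\M\le C\int_0^t\|\delta u\|_\M\,dt'.
\]
As $\nabla\pi$ is bounded, \eqref{norm} now implies $\nabla\delta\Pi\in L^\infty_T(\M)$. Next,
\begin{gather*}
\partial_t\delta u+u^1\cdot\nabla\delta u=-\delta u\cdot\nabla u^2-\delta a\,\nabla\Pi^2-a^1\nabla\delta\Pi,\\
\dv(a^1\nabla\delta\Pi)=-\dv\big(\delta u\cdot\nabla(u^1+u^2)+\delta a\,\nabla\Pi^2\big).
\end{gather*}
By \eqref{eM}, $\|\nabla\delta\Pi\|_\M\le C\|(\delta u,\delta a)\|_\M$. Lemma \ref{transport} and Gronwall's lemma show that the two solutions coincide. Consequently the whole sequence in Step 3 converges. \qed

\section{Non-existence: proof of Theorem \ref{main2}}

The data consist of infinitely many distant cells. In each cell, oscillations of the velocity and of the density produce a weak mean force on a large region. A conical density concentrates the response to this force at the centre of the cell. We detect this by testing the momentum equation with the slowly decaying field $a_*\nabla\psi$.

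\subsection{The initial data}

By Lemma \ref{cone}, we can choose an admissible $a_*$ and then $\epsilon>0$ so that
\begin{equation}\label{gamma}
\gamma:=1-\alpha-d\Big(\frac2p+\frac1q\Big)-3\epsilon>\epsilon .
\end{equation}
For the last statement of the theorem we choose instead any admissible $a_*$ close enough to $1$. Since $\alpha<1$, condition \eqref{gamma} can then be met whenever $\frac2p+\frac1q<\frac{1-\alpha}d$. Note that \eqref{gamma} implies $q>d$, $p>2d$ and $\epsilon<\frac14$.

For $n\ge n_0$, with $n_0$ large, put
\[
R=2^n,\qquad \ell=R^\epsilon,\qquad L=R^{d/\alpha},\qquad \delta=R^{-d/q-\epsilon},\qquad \mu=R^{-d/p-\epsilon}.
\]
We write $L_n$ when the dependence on $n$ matters. Define
\[
a_n(x)=1+(a_*(x)-1)\,\eta\Big(\frac x\ell\Big)\Big(1-\eta\Big(\frac x{2L}\Big)\Big).
\]
Then $a_n=a_*$ for $\ell\le|x|\le L$, $a_n=1$ for $|x|\ge2L$, and $|\nabla^ja_n|\le C_j(\ell+|x|)^{-j}$.

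Since $\partial_1\psi(e_1)=-\beta g(e_1)\neq0$, there is a non-zero $\chi\in C_c^\infty(B(e_1,\frac12))$ with $\chi\ge0$ and $\partial_1\psi\ne0$ on its support. Let
\[
\chi_R(x)=\chi(x/R),\qquad \phi(x)=R\,\psi(x/R)=R^{1+\beta}\psi(x).
\]
On the support of $\chi_R$ we have $|\nabla^j\phi|\le C_jR^{1-j}$ and $|\partial_1\phi|\ge c>0$. With $\nabla^\perp=(\partial_2,-\partial_1,0,\dots,0)$, the $n$-th cell is
\begin{gather*}
\rho^{(n)}=\frac1{a_n}+b,\qquad b=\frac{\delta}{a_*}\,\chi_R\cos\phi,\\
u^{(n)}=\mu\,\nabla^\perp\Big(\chi_R\Big(\cos\frac\phi2+\sin\frac\phi2\Big)\sin x_2\Big).
\end{gather*}
The field $u^{(n)}$ is divergence free, and for all $j\ge0$,
\[
\|\nabla^ju^{(n)}\|_{L^p\cap L^\infty}+\|\nabla^{j+1}\rho^{(n)}\|_{L^q\cap L^\infty}\le C_j\big(R^{-\epsilon}+\ell^{\,d/q-1}\big).
\]
The right-hand side is summable in $n$. Set $x_n=e^{n^2}e_1$ and
\[
\rho_0=1+\sum_{n\ge n_0}\big(\rho^{(n)}(\cdot-x_n)-1\big),\qquad u_0=\sum_{n\ge n_0}u^{(n)}(\cdot-x_n).
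\]
The balls $K_n=B(x_n,3L_n)$ are disjoint. For $n_0$ large, these data have the regularity and smallness stated in the theorem.

From now on we suppose that $(\rho,u)$ is a Lipschitz solution on $[0,T]$. Reducing $T$, we may assume that $T\le1$ and $|Y_t(x)-x|\le1$. Constants may depend on the Lipschitz bound of $u$, but not on $n$ or $t$. Statements about $u(t)$ hold for almost every $t$. We put $z=u-u_0$.

\subsection{The cells evolve almost independently}

\begin{proposition}\label{decouple}
We have $\|z(t)\|_{L^2(K_n)}\le C\big(t\mu R^{d/2}+1\big)$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} A representation of $z$.

On the space-time region swept by the particles that start outside the balls $\overline B(x_n,2L_n)$, we have $\rho=1$. There the bounded matrix $\Omega_{ij}=\partial_iu_j-\partial_ju_i$ solves
\[
\partial_t\Omega_{ij}+u\cdot\nabla\Omega_{ij}+\sum_m\big(\partial_iu_m\,\Omega_{mj}+\Omega_{im}\,\partial_ju_m\big)=0
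\]
with zero initial value. Composing with the bi-Lipschitz flow gives $\Omega=0$ in that region. Hence
\[
\mathcal N=\dv(\rho u\otimes u)-\tfrac12\nabla|u|^2
\]
vanishes outside $\bigcup K_n$. Since $\nabla\rho$ is bounded, $|\mathcal N|\le C|u|$ and $|\rho(t)-\rho_0|\le Ct$. By \eqref{weak}, $\rho z-J$ is a gradient, where
\[
J=(\rho_0-\rho)u_0-\int_0^t\mathcal N\,dt'.
\]
Thus $z-f$ is a gradient, where $f=J+(1-\rho)z$ is bounded and supported in $\bigcup K_n$.

Let $f_n=f\mathbf 1_{K_n}$. Then $\|\PP f_n\|_{L^2}\le C|K_n|^{1/2}$, and
\begin{equation}\label{tail}
|\PP f_n(x)|\le CL_n^d\,|x-x_n|^{-d}\qquad\text{for }|x-x_n|\ge6L_n .
\end{equation}
Because $L_n$ grows only geometrically while $|x_n|=e^{n^2}$, the series $\sum\PP f_n$ converges in $L^2_{\rm loc}$, and its mean square on $B(0,2|x_n|)$ is bounded uniformly in $n$. The field $z-\sum\PP f_n$ is divergence free and curl free, hence harmonic. By Liouville's theorem it is a constant vector $U(t)$. Using \eqref{tail} for the other cells, we find
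\begin{equation}\label{rep}
z=U(t)+\PP f_n+h_n,\qquad |h_n|\le C|K_n|^{-1/2}\quad\text{on }B(x_n,nL_n).
\end{equation}

\noindent{\bf Step 2.} The vector $U(t)$ vanishes.

Fix $t$. Along a subsequence, $u(t,x_n+L_ny)$ converges weakly-$*$ to a bounded divergence free field $V(y)$. Since particles move by at most $1$, we have $\rho(t,x_n+L_ny)\to1/a_\infty(y)$ for every $y\ne0$.

Rescale \eqref{weak} in the same way. The term $\rho_0u_0$ tends to zero locally uniformly. The divergence term acquires a factor $1/L_n$ and tends to zero in distributions. Hence $V=a_\infty\nabla\Phi$ for a Lipschitz function $\Phi$, and $\dv(a_\infty\nabla\Phi)=0$. By \eqref{tail} and \eqref{rep}, $|\nabla\Phi-U(t)|\le C|y|^{-d}$ for $|y|\ge6$. Lemma \ref{sensor} gives $U(t)=0$.

\smallskip
\noindent{\bf Step 3.} The energy estimate in one cell.

We have $\|\PP f_n\|_{L^2}^2=\int f_n\cdot\PP f_n$. On $K_n$, Step 2 gives $f_n=J+(1-\rho)(\PP f_n+h_n)$. Therefore
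\[
\int_{K_n}\rho\,|\PP f_n|^2\le\int_{K_n}\big(J+(1-\rho)h_n\big)\cdot\PP f_n .
\]
Together with \eqref{rep} and the bounds on $\mathcal N$ and $\rho-\rho_0$, this yields
\[
\|z(t)\|_{L^2(K_n)}\le C\big(\|J(t)\|_{L^2(K_n)}+1\big)\le C\Big(t\|u^{(n)}\|_{L^2}+1+\int_0^t\|z\|_{L^2(K_n)}\,dt'\Big).
\]
Since $\|u^{(n)}\|_{L^2}\le C\mu R^{d/2}$, Gronwall's lemma concludes the proof.
\end{proof}

\subsection{The duality argument}

We translate so that $x_n=0$. Let $b(t)=b\circ Y_t^{-1}$ be the transport of the oscillating part of the density in this cell.

The field $W_*=a_*\nabla\psi$ is divergence free away from the origin and homogeneous of degree $1-d-\alpha$. Hence $W_{*,i}=\sum_j\partial_j\mathcal A_{ij}$, where
\[
\mathcal A_{ij}=-\frac1\alpha\,(W_{*,i}\,x_j-W_{*,j}\,x_i)
\]
is antisymmetric. Define
\[
\zeta(x)=\eta\Big(\frac x{2\ell}\Big)\Big(1-\eta\Big(\frac xL\Big)\Big),\qquad W_i=\sum_j\partial_j(\zeta\mathcal A_{ij}).
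\]
Then $W$ is smooth, divergence free and supported in $\{\ell\le|x|\le L\}$. It equals $W_*$ on $\{2\ell\le|x|\le L/2\}$, and
\begin{equation}\label{Wb}
|W|+|x||\nabla W|\le C|x|^{1-d-\alpha}.
\end{equation}
We estimate the quantity
\[
I_n(t)=\int(b(t)-b)\,u(t)\cdot W\,dx
\]
in two ways.

\begin{lemma}\label{upper}
We have $|I_n(t)|\le CR^\epsilon$.
\end{lemma}

\begin{proof}
Testing \eqref{weak} with $W$, and using $\|\nabla W\|_{L^1}\le C$, we get
\begin{equation}\label{mom}
\Big|\int\rho_0z\cdot W+\int(\rho(t)-\rho_0)\,u(t)\cdot W\Big|\le C .
\end{equation}
On the support of $W$,
\[
\big|\rho(t)-\rho_0-(b(t)-b)\big|=\big|a_n^{-1}\circ Y_t^{-1}-a_n^{-1}\big|\le C/|x| .
\]
By \eqref{Wb}, the second integral in \eqref{mom} is therefore $I_n(t)+O(1)$.

For the first integral, note that $bW=\delta R^{-1-\beta}\chi_R\nabla\sin\phi$. Consequently
\[
\rho_0W=\nabla\big(\zeta\psi+\delta R^{-1-\beta}\chi_R\sin\phi\big)+E_1+E_2+E_3 .
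\]
Here $E_2=-\delta R^{-1-\beta}\sin\phi\,\nabla\chi_R$. The terms $E_1$ and $E_3$ are the parts of $a_*^{-1}\mathcal A\nabla\zeta-\psi\nabla\zeta$ supported in $\{\ell\le|x|\le2\ell\}$ and in $\{L/2\le|x|\le L\}$. They satisfy
\[
\|E_1\|_{L^1}\le C\ell^{1-\alpha},\qquad \|E_2\|_{L^1}\le C\delta R^{-\alpha},\qquad \|E_3\|_{L^2}\le CL^{1-d/2-\alpha}\le CR^{-d}.
\]
The gradient is orthogonal to $z$. We pair $E_1$ and $E_2$ with $\|z\|_{L^\infty}\le C$. We pair $E_3$ with $\|z\|_{L^2(K_n)}\le CR^{d/2}$, which comes from Proposition \ref{decouple}. This gives $|\int\rho_0z\cdot W|\le C\ell=CR^\epsilon$.
\end{proof}

\begin{lemma}\label{lower}
Let $c_0=\frac14\int\chi^3(\partial_1\psi)^2\,dx>0$. As $n\to\infty$,
\[
I_n(t)\ge t\,\big(c_0-Ct-o(1)\big)R^\gamma .
\]
\end{lemma}

\begin{proof}
We have $b(t)-b=-\int_0^tu(t')\cdot\nabla b(t')\,dt'$. The integrand is supported in $\{R/4\le|x|\le2R\}$, where $|W|\le CR^{-1-\beta}$. Since $\|\nabla b\|_{W^{1,\infty}}\le C\delta$ and $\|Y_t^{-1}-\mathrm{id}\|_{W^{1,\infty}}\le Ct$, we also have
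\[
\|\nabla b(t)-\nabla b\|_{L^\infty}\le Ct\delta .
\]
Put $D=\mu R^{d/2}$. Then $D\to\infty$ and $\|u^{(n)}\|_{L^2}\le CD$. Since $d-1-\beta=1-\alpha$,
\[
\delta R^{-1-\beta}D^2=\delta\mu^2R^{1-\alpha}=R^\gamma .
\]
We replace $u(t)$ and $u(t')$ by $u^{(n)}$, and $\nabla b(t')$ by $\nabla b$. By Proposition \ref{decouple} and the Cauchy--Schwarz inequality,
\begin{equation}\label{freeze}
\Big|I_n(t)+t\int(u^{(n)}\cdot\nabla b)(u^{(n)}\cdot W)\,dx\Big|\le Ct\,(t+D^{-1})\,R^\gamma .
\end{equation}

It remains to compute the integral. On the support of $\chi_R$ we have $W=R^{-1-\beta}a_*\nabla\phi$ and
\[
\nabla b=-\frac\delta{a_*}\,\chi_R\sin\phi\,\nabla\phi+O(\delta/R).
\]
Because $\nabla^\perp\phi\cdot\nabla\phi=0$,
\[
u^{(n)}\cdot\nabla\phi=\mu\chi_R\Big(\cos\frac\phi2+\sin\frac\phi2\Big)\cos x_2\,\partial_1\phi+O(\mu/R).
\]
It follows that $-\int(u^{(n)}\cdot\nabla b)(u^{(n)}\cdot W)\,dx$ equals
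\[
\delta\mu^2R^{-1-\beta}\Big(\int\chi_R^3(\partial_1\phi)^2\cos^2x_2\,(1+\sin\phi)\sin\phi\,dx+O(R^{d-1})\Big).
\]
Now $(1+\sin\phi)\sin\phi=\frac12+\sin\phi-\frac12\cos2\phi$. Since $|\partial_1\phi|\ge c$, integration by parts in $x_1$ shows that the last two terms contribute $O(R^{d-1})$ to the integral. In the remaining term, integration by parts in $x_2$ replaces $\cos^2x_2$ by $\frac12$, with the same error. The integral is thus $c_0R^d+O(R^{d-1})$, and
\[
-\int(u^{(n)}\cdot\nabla b)(u^{(n)}\cdot W)\,dx=\big(c_0+O(1/R)\big)R^\gamma .
\]
Inserting this into \eqref{freeze} proves the lemma.
\end{proof}

\subsection{End of the proof}

Fix $t\in(0,T)$, outside the exceptional null set, so small that $Ct\le c_0/2$ in Lemma \ref{lower}. For all large $n$, Lemmas \ref{upper} and \ref{lower} give
\[
\frac{c_0t}4\,R^\gamma\le CR^\epsilon,\qquad R=2^n .
\]
This contradicts \eqref{gamma}. Hence no Lipschitz solution exists, and Theorem \ref{main2} is proved. \qed

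\end{document}
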